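\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\N}{\mathbf N}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
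\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\err}{\operatorname{err}}

\title[Eisenstein traces and lower bounds for Bianchi groups]{Eisenstein Traces and Uniform Lower Bounds for the Cohomology of Bianchi Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the trace of complex conjugation, and of all its twists, on the first Eisenstein cohomology of congruence subgroups of Bianchi groups, for every field, level and weight. This extends and corrects a formula of \c{S}eng\"un and T\"urkelli. We also prove that, with finitely many exceptions, the weight $k$ cuspidal cohomology of a conjugation-stable principal congruence subgroup has dimension at least $c\,(k+1)\,\mathrm{vol}^{2/3}$, where $c>0$ is independent of the field, the level and the weight.
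\end{abstract}

\maketitle

\section{Introduction}

Let $\OO$ be the ring of integers of an imaginary quadratic field $K$ of discriminant $D$. The cohomology of a congruence subgroup of $\SL(\OO)$ has an Eisenstein part, which is detected at the cusps, and a cuspidal part, whose dimension is unknown. Harder \cite{Ha75} and Rohlfs \cite{Ro} bounded the latter from below by means of Lefschetz numbers of orientation-reversing involutions. Their method requires the traces of the involution on the Eisenstein part. In degrees $0$ and $2$ this is a matter of counting cusps. In degree $1$ the Eisenstein part is only half of the cohomology of the boundary, and its position there depends on Hecke $L$-values.

For trivial coefficients, the trace of complex conjugation in degree $1$ follows from a theorem of Serre \cite{Se} at level one, and Harder announced a result at certain prime levels in \cite{Ha75}. \c{S}eng\"un and T\"urkelli \cite{ST} studied the level $p^n$, assuming that $K$ has class number one, that $p$ is inert and that the coefficients are trivial. They expected the first assumption to be removable, and left split primes and higher weights open. Banerjee and Vishwakarma \cite{BV} adapted their method to $\Gamma_1(N)$, again in class number one.

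The lower bounds obtained in \cite{ST} have order $k$ in the weight $k$, order $p^{3n}$ in the level $p^n$, and order $\varphi(|D|)$ in the discriminant at level one. The second is the square root of the volume, the same rate that Kionke and Schwermer \cite{KS} found for a class of compact manifolds. (Their exponent $2/3$ for Bianchi groups concerns the whole Betti number, Eisenstein part included.) In the other direction, Calegari and Emerton \cite{CE} proved the upper bound $p^{5n}$ for inert $p$, and Fu \cite{Fu} proved an upper bound of order $k$ at fixed level.

In this paper we determine the Eisenstein trace with no assumption on the field, the level or the weight. We then replace the three lower bounds by a single one with an absolute constant, in which $p^{3n}$ becomes $p^{4n}$.

Section \ref{sec_classes} constructs Eisenstein classes. These are not new. They belong to Harder's theory \cite{Ha87}, for trivial coefficients they are the cocycles of Sczech \cite{Sc} in the form given by Ito \cite{It1}, and versions with coefficients appear in \cite{BCG,Du}. That complex conjugation acts on Sczech's cocycles by a finite Fourier transform is due to Ito \cite{It2} and is the starting point of \cite{ST}. We include proofs because we need exact signs in every weight. The new step, in Section \ref{sec_trace}, is a resolution of the Eisenstein cohomology on which the Fourier transform acts. It is similar in spirit to Anderson's resolution of the universal distribution \cite{An}. Section \ref{sec_bounds} proves the lower bound by counting base change forms, and is independent of Sections \ref{sec_classes} and \ref{sec_trace}. Such counts were made at level one by Finis, Grunewald and Tirao \cite{FGT}, and for groups $\Gamma_0(\fn)$ in \cite{STs,RT}.

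\subsection{Set-up}
Let $K\subset\C$ be any imaginary quadratic field, with class number $h$, number of units $w$ and quadratic character $\chi$. Put $\sqrt D=i\sqrt{|D|}$ and $e(t)=e^{2\pi it}$, and write $\Tr$ and $\N$ for the trace and norm to $\Q$. Let $V=K^2$, $\Lambda=\OO^2$ and $\langle x,y\rangle=x_1y_2-x_2y_1$.

Throughout, $\fn$ is a nonzero ideal of $\OO$ with $\bar\fn=\fn$, and $\Gamma=\Gamma(\fn)\subseteq\SL(\OO)$ is the principal congruence subgroup. For $k\ge0$ let
$$E=E_{k,k}=\mathrm{Sym}^k\C^2\otimes\overline{\mathrm{Sym}^k\C^2}.$$
We write $H^i_{cusp}(\Gamma,E)$ for the kernel, and $H^i_{Eis}(\Gamma,E)$ for the image, of restriction to the boundary $\partial X_\Gamma$ of the Borel--Serre compactification of $\Gamma\backslash\HH$, where $\HH$ is hyperbolic $3$-space.

Let $\sigma$ be complex conjugation on $\C^2$, and let $\rho=g\sigma$ with $g\in\GL(\OO)$. Then $\rho$ normalizes $\Gamma$ and acts $\C$-linearly on $E$ by
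$$x^k\otimes\overline{y^k}\longmapsto(\rho y)^k\otimes\overline{(\rho x)^k},$$
so it acts on the cohomology. The involutions considered in \cite{ST} are $\sigma$ and $\tau=\diag(-1,1)\sigma$.

\subsection{Summary of results}
Let $\mathcal M(\fn)$ be the set of $\mu\in\OO$ such that $\fn=\mu\fd$ for a squarefree integral ideal $\fd=\bar\fd$. For such $\mu$, let $\varepsilon_\mu$ be $-1$ raised to the number of split rational primes dividing $\fd$, and put
$$\zeta_\mu=\frac{-\mu}{\bar\mu\det g}\in\OO^\times,\qquad
G_\fa(\rho,\mu)=\frac1{|\mu|^2}\sum_{x\in\fa\Lambda/\mu\fa\Lambda}e\Big(\Tr\frac{\langle\rho x,x\rangle}{\mu\sqrt D\,\N\fa}\Big).$$
The Gauss sum depends only on the class of the fractional ideal $\fa$.

\begin{theorem}\label{thm_trace}
For all $K$, $\fn$, $k$ and $\rho$ as above,
$$\tr\big(\rho\mid H^1_{Eis}(\Gamma(\fn),E_{k,k})\big)=\frac1w\sum_{\mu\in\mathcal M(\fn)}\varepsilon_\mu\,\zeta_\mu^{k+1}\sum_{[\fa]\in\mathrm{Cl}(K)}G_\fa(\rho,\mu).$$
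\end{theorem}

Every $\rho$-stable congruence subgroup $\Gamma'$ of $\SL(\OO)$ contains some $\Gamma(\fn)$. Its trace is the average of the above traces of $\gamma\rho$ over $\gamma\in\Gamma'/\Gamma(\fn)$, so the theorem covers all such groups. For $\sigma$ and $\tau$ the Gauss sums can be evaluated.

\begin{corollary}\label{cor_trace}
For $\rho\in\{\sigma,\tau\}$ we have
$$\tr\big(\rho\mid H^1_{Eis}(\Gamma(\fn),E_{k,k})\big)=\frac hw\sum_{\mu\in\mathcal M(\fn)}\varepsilon_\mu\,\zeta_\mu^{k+1}\,\#\big(\OO/(\mu,1-\zeta_\mu)\big).$$
In particular, if $D<-4$ and $N$ is a positive integer prime to $D$, then
\begin{align*}
\tr\big(\tau\mid H^1_{Eis}(\Gamma(N),E_{k,k})\big)&=hN^2\prod_{p\mid N}\big(1-\chi(p)p^{-2}\big),\\
\tr\big(\sigma\mid H^1_{Eis}(\Gamma(N),E_{k,k})\big)&=(-1)^{k+1}h\prod_{p\mid N}\big(1-\chi(p)\big)\qquad(N\text{ odd}).
\end{align*}
\end{corollary}

For $N=1$ and $k=0$ the last formula is Serre's value $-h$. For $h=1$, $k=0$ and $N=p^n$ with $p$ odd and inert, it gives $-2$. Theorem 1.3 of \cite{ST} states $-(p^2+1)$ for $n=1$ and $-(p^{2n}-p^{2n-2})$ for $n>1$, so that statement needs correcting. We locate the discrepancy in Remark \ref{rem_compare}. It does not affect the asymptotic bounds of \cite{ST}.

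\begin{theorem}\label{thm_bound}
There is an absolute constant $c>0$ such that
$$\dim H^1_{cusp}(\Gamma(\fn),E_{k,k})\ \ge\ c\,(k+1)\,|D|\,(\N\fn)^2$$
for all but finitely many triples $(K,\fn,k)$ with $\fn=\bar\fn$.
\end{theorem}

For $\fn=(N)$ the bound is $c(k+1)|D|N^4$. By Humbert's formula, the volume of $\Gamma(\fn)\backslash\HH$ lies between two absolute multiples of $|D|^{3/2}(\N\fn)^3$, so the bound has order $(k+1)\mathrm{vol}^{2/3}$. Some exceptions are unavoidable, since a few of these manifolds are link complements \cite{BGR}. The exponent of $k+1$ is optimal by \cite{Fu}. We expect the exponent $2/3$ to be optimal as well, but we do not prove this.

%----------------------------------------------------------------

\section{Eisenstein classes}\label{sec_classes}

\subsection{The cohomology of the boundary}
We realize $\HH$ as the set of antilinear maps $j$ of $\C^2$ such that $j^2=-1$ and $\|x\|^2:=\langle x,jx\rangle$ is positive for $x\ne0$. The form $\langle x,jy\rangle$ is then hermitian, so
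\begin{equation}\label{eq_j}
\langle jx,jy\rangle=\overline{\langle x,y\rangle}.
\end{equation}
Both $\SL(\C)$ and $\sigma$ act on $\HH$ by conjugation. Scalars of absolute value one act trivially on $\HH$ and on $E$.

For $x\ne0$ put $x^*=jx/\|x\|^2$. If we fix $x'$ with $\langle x,x'\rangle=1$, then $x^*=x'+z_xx$, and $(z_x,\|x\|^{-2})$ are upper half-space coordinates with the line of $x$ at infinity. The $E$-valued forms
$$\omega_x^+=(x^*)^k\otimes\overline{x^k}\;dz_x,\qquad \omega_x^-=x^k\otimes\overline{(x^*)^k}\;d\bar z_x$$
are closed and do not depend on $x'$. Put $\psi_0(a)=\bar a^ka^{-k-2}$. For $a\in\C^\times$ and $\gamma\in\SL(\C)$, the definitions give
\begin{equation}\label{eq_equiv}
\omega^+_{ax}=\psi_0(a)\omega^+_x,\quad \omega^-_{ax}=\psi_0(\bar a)\omega^-_x,\quad \gamma\omega^\pm_x=\omega^\pm_{\gamma x},\quad \sigma\omega^+_x=\omega^-_{\sigma x}.
\end{equation}
Writing $g=a\gamma$ with $a^2=\det g$, we deduce
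\begin{equation}\label{eq_rho}
\rho\,\omega^+_x=(\det g)^{-k-1}\omega^-_{\rho x}.
\end{equation}

Let $x\in V\setminus\{0\}$ and let $U$ be the unipotent subgroup of $\Gamma$ fixing $x$. By van Est's theorem, $H^1(U,E)$ is the cohomology of a two-dimensional abelian Lie algebra, each generator of which acts on one factor of $E$ by a single Jordan block. By the K\"unneth formula it has the basis $\omega_x^+,\omega_x^-$. The cohomology of the stabilizer of the cusp consists of the invariants in this space. Hence
$$H^1(\partial X_\Gamma,E)=I^+\oplus I^-,$$
where $I^\pm$ is the space of $\Gamma$-invariant functions $f$ on $V\setminus\{0\}$ for which $f(x)\omega_x^\pm$ depends only on the line $Kx$. Thus $f(ax)=\psi_0(a)^{-1}f(x)$ for $f\in I^+$, and $I^-$ consists of the complex conjugate functions.

The module $E$ carries the invariant pairing
$$\big(x^k\otimes\overline{y^k},\ u^k\otimes\overline{v^k}\big)\longmapsto\langle x,u\rangle^k\,\overline{\langle y,v\rangle}^{\,k}.$$
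By Poincar\'e duality, $H^1_{Eis}$ is its own annihilator in $H^1(\partial X_\Gamma,E)$. Therefore
\begin{equation}\label{eq_half}
\dim H^1_{Eis}(\Gamma,E)=\dim I^+.
\end{equation}

\subsection{The functional equation}
Let $\A_f$ be the finite adeles of $K$, and let $\cS$ be the space of locally constant, compactly supported functions on $\A_f^2$. Such a function is determined by its restriction to $V$. We give the closure $\hat\Lambda$ of $\Lambda$ volume one and put
$$\hat\phi(y)=\int\phi(x)\,e\big(\Tr(\langle x,y\rangle/\sqrt D)\big)\,dx.$$
For $y\in V$ the integral is a finite sum over representatives $x\in V$. The pairing is alternating and $\Lambda$ is self-dual for it, so $\hat{\hat\phi}=\phi$. For $\operatorname{Re}s>1$ define
$$\Eis^\pm(\phi,s)=\sum_{0\ne x\in V}\phi(x)\,\omega_x^\pm\,\|x\|^{-2s}.$$

\begin{proposition}\label{prop_eis}
These series extend to entire functions of $s$. Their values $\Eis^\pm(\phi)$ at $s=0$ are closed forms, and
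\begin{equation}\label{eq_fe}
\Eis^-(\phi)=(-1)^{k+1}\Eis^+(\hat\phi).
\end{equation}
If $\phi$ is $\Gamma$-invariant, then the boundary class of $\Eis^+(\phi)$ has $I^+$-component
\begin{equation}\label{eq_const}
f_\phi(x)=\sum_{a\in K^\times}\phi(ax)\,\psi_0(a)\,|a|^{-2s}\,\Big|_{s=0}.
\end{equation}
\end{proposition}

\begin{proof}
Since $dx^*=x\,dz_x$, we have $dz_x=\langle dx^*,x^*\rangle=\langle(dj)x,jx\rangle/\|x\|^4$. So $\omega_x^\pm=P^\pm(x)\|x\|^{-2k-4}$, where
$$P^+(x)=(jx)^k\otimes\overline{x^k}\;\langle(dj)x,jx\rangle,\qquad
P^-(x)=x^k\otimes\overline{(jx)^k}\;\overline{\langle(dj)x,jx\rangle}.$$
These are homogeneous polynomials in $x$ of degree $2k+2$. The first is antiholomorphic and the second is holomorphic, so both are harmonic. From $(dj)j=-j\,dj$ and \eqref{eq_j} we get $\langle(dj)jx,j^2x\rangle=-\overline{\langle(dj)x,jx\rangle}$. Hence $P^+(jx)=(-1)^{k+1}P^-(x)$, and so
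$$P^+(j(iy))=P^-(y).$$

Put $\kappa=2/\sqrt{|D|}$ and $(x,y)=\kappa\operatorname{Re}\langle x,jy\rangle$. This is a Euclidean inner product on $\C^2$. The map $y\mapsto j(iy)$ is an isometry, and $\Tr(\langle x,y\rangle/\sqrt D)=(x,j(iy))$. By Hecke's identity for harmonic polynomials in four variables, the Fourier transform of $P^+(x)e^{-\pi t(x,x)}$ for the pairing $\Tr(\langle x,y\rangle/\sqrt D)$ is
$$i^{2k+2}\,t^{-2k-4}P^+(j(iy))\,e^{-\pi(y,y)/t}=(-1)^{k+1}t^{-2k-4}P^-(y)\,e^{-\pi(y,y)/t}.$$
Let $\theta^\pm(\phi,t)=\sum_{x\in V}\phi(x)P^\pm(x)e^{-\pi t(x,x)}$. Poisson summation gives
$$\theta^+(\phi,t)=(-1)^{k+1}t^{-2k-4}\,\theta^-(\hat\phi,1/t).$$
As $P^\pm(0)=0$, both theta series decay rapidly at $0$ and at $\infty$. Therefore
$$(\pi\kappa)^{-k-2-s}\,\Gamma(k+2+s)\Eis^\pm(\phi,s)=\int_0^\infty\theta^\pm(\phi,t)\,t^{k+2+s}\,\frac{dt}t$$
is entire. Substituting $1/t$ for $t$ at $s=0$, and $\hat\phi$ for $\phi$, gives \eqref{eq_fe}.

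Next we have
$$d\Eis^+(\phi,s)=-s\sum_{x\ne0}\phi(x)\,Q(x)\,\|x\|^{-2k-6-2s},\qquad Q(x)=d\|x\|^2\wedge P^+(x).$$
The homogeneous polynomial $Q$ satisfies $Q(ax)=\bar a^{2k+2}Q(x)$ for $|a|=1$. Thus $Q(x)e^{-\pi t(x,x)}$ and its Fourier transform both vanish at the origin, and the same argument shows that the sum is entire. So $\Eis^+(\phi)$ is closed, and by \eqref{eq_fe} so is $\Eis^-(\phi)$.

Finally, using the pairing on $E$ we have $\omega_x^+\wedge\omega_x^-=(-1)^kdz_x\wedge d\bar z_x$ and $\omega_x^-\wedge\omega_x^-=0$. We can therefore read off $f_\phi(x)$ by integrating $\Eis^+(\phi,s)\wedge\omega_x^-$ over the horosphere $\|x\|=1$ modulo $U$, and continuing to $s=0$. The terms in $Kx$ give \eqref{eq_const}. The others unfold to integrals of $\|y\|^{-2s}\omega_y^+\wedge\omega_x^-$ over the whole horosphere, with $y\notin Kx$. For $|a|=1$, the rotation $x\mapsto ax$, $y\mapsto\bar ay$ preserves the oriented horosphere, and by \eqref{eq_equiv} it multiplies the integrand by $a^{4k+4}$. So these integrals vanish.
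\end{proof}

Define $R:\cS\to\cS$ by
$$R\phi(y)=\int\phi(x)\,e\big(\Tr(\langle\rho x,y\rangle/\sqrt D)\big)\,dx,$$
so that $R\phi$ is the Fourier transform of $\phi\circ\rho^{-1}$. Combining \eqref{eq_rho} and \eqref{eq_fe}, we obtain
\begin{equation}\label{eq_action}
\rho\Eis^+(\phi)=(-\det g)^{-k-1}\Eis^+(R\phi).
\end{equation}

%----------------------------------------------------------------

\section{Trace on the Eisenstein cohomology}\label{sec_trace}

Functions supported on primitive vectors suffice to produce all Eisenstein classes, but $R$ does not preserve this condition on the support. We therefore use all functions of level $\fn$ and keep track of the relations between their classes.

\subsection{A resolution}
The group $J=\A_f^\times$ acts on functions by $([t]\phi)(x)=\phi(t^{-1}x)$. By \eqref{eq_equiv}, we have $\Eis^+([a]\phi)=\psi_0(a)\Eis^+(\phi)$ for $a\in K^\times$.

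For a fractional ideal $\fa$ and an integral ideal $\fm$, let $\cS(\fa,\fm)\subset\cS$ be the space of functions on $\fa\Lambda/\fa\fm\Lambda$, extended by zero. These are $\Gamma$-invariant if $\fm\mid\fn$. For each prime $\fp$ there are two inclusions
$$\alpha_\fp:\cS(\fa,\fm)\to\cS(\fa,\fm\fp),\qquad \beta_\fp:\cS(\fa,\fm)\to\cS(\fa\fp^{-1},\fm\fp).$$
For a squarefree divisor $\fd=\fp_1\cdots\fp_r$ of $\fn$, let $\ell_\fd$ be the line spanned by $\fp_1\wedge\dots\wedge\fp_r$ in the exterior algebra on the primes. Let $\iota_\fp$ denote contraction with $\fp$. We form the complex
$$\tilde C_r=\bigoplus_{\fd}\bigoplus_{\fa}\cS(\fa,\fn/\fd)\otimes\ell_\fd,\qquad \partial=\sum_{\fp\mid\fn}(\alpha_\fp-\beta_\fp)\otimes\iota_\fp,$$
where $\fd$ has $r$ prime factors and $\fa$ runs over all fractional ideals. The group $J$ acts on it, with $[t]$ carrying the summand of $\fa$ to that of $t\fa$. Let $C_\bullet$ be the largest quotient of $\tilde C_\bullet$ on which $K^\times$ acts through $\psi_0$. It is finite-dimensional, and $\Eis^+$ induces a map $H_0(C_\bullet)\to H^1_{Eis}(\Gamma,E)$.

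\begin{proposition}\label{prop_res}
This map is an isomorphism, and $H_r(C_\bullet)=0$ for $r>0$.
\end{proposition}

\begin{proof}
A subgroup of finite index in $J$ acts on $C_\bullet$ by scalars. So $C_\bullet$ is a direct sum of eigenspaces $C^\psi_\bullet$, where $\psi$ runs over the characters of $J$ that extend $\psi_0$ and are trivial on the units congruent to $1$ modulo $\fn$.

Since $J$ permutes the ideals $\fa$ transitively, we may compute $C^\psi_\bullet$ from the summands with $\fa=\OO$. By the Chinese remainder theorem, it is the tensor product, over the prime powers $\fp^n$ exactly dividing $\fn$, of the two-term complexes
$$W_{\fp,n-1}\longrightarrow W_{\fp,n},\qquad \phi\longmapsto\phi-\psi(\varpi)^{-1}[\varpi]\phi.$$
Here $\varpi$ is a uniformizer at $\fp$, and $W_{\fp,i}$ is the space of functions on $\Lambda_\fp/\fp^i\Lambda_\fp$ on which $\OO_\fp^\times$ acts through $\psi$. A function in the kernel is locally constant and supported on $\bigcap_i\fp^i\Lambda_\fp=\{0\}$, so it is zero. By the K\"unneth formula the higher homology vanishes, and
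$$\dim H_0(C^\psi_\bullet)=\prod_{\fp}\big(\dim W_{\fp,n}-\dim W_{\fp,n-1}\big).$$
Now $[\varpi]W_{\fp,n-1}$ is the subspace of $W_{\fp,n}$ supported on $\fp\Lambda_\fp$. So this product is $\dim P_\psi$, where $P_\psi$ is the $\psi$-eigenspace of $\hat\OO^\times$ in the functions on $\Lambda/\fn\Lambda$ supported on primitive vectors.

Let $\hat\Lambda^\circ$ be the set of vectors of $\hat\Lambda$ that are primitive at every prime. Then $\Omega=J\hat\Lambda^\circ$ is the orbit of $(1,0)$ under $\SL(\A_f)$. By strong approximation, $\Gamma\backslash(V\setminus\{0\})=\hat\Gamma\backslash\Omega$, where $\hat\Gamma$ is the closure of $\Gamma$. Thus $J$ acts on $I^+$. Since $\hat\Gamma\backslash\hat\Lambda^\circ$ is the set of primitive vectors in $\Lambda/\fn\Lambda$, the $\psi$-eigenspace of $I^+$ consists of the functions
$$\phi_\psi(tv)=\psi(t)^{-1}\phi(v)\qquad(t\in J,\ v\in\hat\Lambda^\circ,\ \phi\in P_\psi).$$
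In view of \eqref{eq_half}, the three spaces in
$$H_0(C_\bullet)\longrightarrow H^1_{Eis}(\Gamma,E)\longrightarrow I^+$$
have the same dimension. It remains to show that the composite $\phi\mapsto f_\phi$ is onto.

Formula \eqref{eq_const} holds on all of $\Omega$, by $\hat\Gamma$-invariance, and shows that this map is $J$-equivariant. Let $\phi\in P_\psi$. Then $\phi(atv)=0$ unless $at$ generates an integral ideal $\fb$ prime to $\fn$. In that case
$$\phi(atv)\psi_0(a)=\psi(t_\fb)\,\phi_\psi(tv),$$
where $t_\fb$ is an idele generating $\fb$ whose components at the primes dividing $\fn$ are $1$. Hence
$$f_\phi(tv)=w\,\phi_\psi(tv)\sum_\fb\psi(t_\fb)\,\N\fb^{-s}\,\Big|_{s=0},$$
the sum being over such $\fb$ in the ideal class of $t$. The $\psi$-component of $f_\phi$ is obtained by averaging the sum over all classes. It equals $\frac wh L(\psi,0)\phi_\psi$, where $L(\psi,s)$ is the sum over all $\fb$ prime to $\fn$. Since $|\psi(t_\fb)|=\N\fb^{-1}$, the number $L(\psi,0)$ is the value at $1$ of the $L$-function of a nontrivial unitary Hecke character, with finitely many Euler factors removed. By Hecke's theorem it is not zero. So every $\phi_\psi$ lies in the image.
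\end{proof}

\subsection{Trace on $H^1_{Eis}$}

\begin{proof}[Proof of Theorem \ref{thm_trace}]
The operator $R$ maps $\cS(\fa,\fm)$ to $\cS((\bar\fa\bar\fm)^{-1},\bar\fm)$, and
$$R\alpha_\fp=\beta_{\bar\fp}R,\qquad R\beta_\fp=\alpha_{\bar\fp}R,\qquad R[a]=|a|^{-4}[\bar a^{-1}]R\quad(a\in K^\times).$$
By the first two identities,
$$R_r(\phi\otimes\fp_1\wedge\dots\wedge\fp_r)=(-1)^r\,R\phi\otimes\bar\fp_1\wedge\dots\wedge\bar\fp_r$$
defines a chain map of $\tilde C_\bullet$. It descends to $C_\bullet$ by the third, because $|a|^{-4}\psi_0(\bar a^{-1})=\psi_0(a)$. Proposition \ref{prop_res} and \eqref{eq_action} now give
\begin{equation}\label{eq_hopf}
\tr(\rho\mid H^1_{Eis})=(-\det g)^{-k-1}\sum_r(-1)^r\tr(R_r\mid C_r).
\end{equation}

The space $C_r$ is a sum of pieces indexed by pairs $(\fd,[\fa])$. Put $\fm=\fn/\fd$. As conjugation inverts ideal classes, $R_r$ sends the piece $(\fd,[\fa])$ to the piece $(\bar\fd,[\fa\fm])$. So a piece contributes only if $\fd=\bar\fd$ and $\fm=(\mu)$ is principal, which means that $\mu\in\mathcal M(\fn)$. Conjugation then acts on $\ell_\fd$ by $\varepsilon_\mu$, and the two signs $(-1)^r$ cancel.

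Such a piece is the $\psi_0$-eigenspace of $\OO^\times$ in $\cS(\fa,\fm)$. On it, $R$ acts as $\psi_0(a)^{-1}[a]R$ with $a=\mu\N\fa$. We have $\psi_0(a)^{-1}=|a|^2(\mu/\bar\mu)^{k+1}$, and $\mu\fa\hat\Lambda$ has volume $|a|^{-2}|\mu|^{-2}$. Thus for $y\in\fa\Lambda$,
$$\big(\psi_0(a)^{-1}[a]R\phi\big)(y)=\frac{(\mu/\bar\mu)^{k+1}}{|\mu|^2}\sum_{x\in\fa\Lambda/\mu\fa\Lambda}\phi(x)\,e\Big(\Tr\frac{\langle\rho x,y\rangle}{\mu\sqrt D\,\N\fa}\Big).$$
The trace of this operator on all of $\cS(\fa,\fm)$ is $(\mu/\bar\mu)^{k+1}G_\fa(\rho,\mu)$. Composing it with the projector onto the eigenspace amounts to averaging over the $w$ generators $\mu$ of $\fm$. Substituting in \eqref{eq_hopf} gives the theorem.
\end{proof}

\subsection{The involutions $\sigma$ and $\tau$}

\begin{proof}[Proof of Corollary \ref{cor_trace}]
Let $g=\diag(u,1)$ with $u=\pm1$. Then $\langle\rho x,x\rangle=u\bar x_1x_2-x_1\bar x_2$. Conjugating the first term inside the trace, we find
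$$\Tr\frac{\langle\rho x,x\rangle}{\mu\sqrt D\,\N\fa}=-\Tr\frac{(1-\zeta_\mu)\,x_1\bar x_2}{\mu\sqrt D\,\N\fa}.$$
The sum over $x_1\in\fa/\mu\fa$ is $|\mu|^2$ if $(1-\zeta_\mu)\bar x_2\in\mu\bar\fa$, and is zero otherwise. So $G_\fa(\rho,\mu)$ is the order of the kernel of $1-\zeta_\mu$ on $\bar\fa/\mu\bar\fa\cong\OO/\mu\OO$. This proves the first formula.

If $w=2$ and $\fn=(N)$ is prime to $D$, then $\mu=\pm N/m$ with $m\mid N$ squarefree, and $\varepsilon_\mu=\prod_{p\mid m}(-\chi(p))$. For $\tau$ we have $\zeta_\mu=1$ and the Gauss sum is $(N/m)^2$. For $\sigma$ we have $\zeta_\mu=-1$, and the Gauss sum is $1$ when $N$ is odd. Summing over $m$ gives the two products.
\end{proof}

We record how this enters the Lefschetz number $L(\rho,\Gamma,E)=\sum_i(-1)^i\tr(\rho\mid H^i(\Gamma,E))$. Let $c(\rho)$ be the number of cusps fixed by $\rho$. The vectors $\N(x_1\OO+x_2\OO)^{-k}\,x^k\otimes\overline{x^k}$ give a basis of $H^0(\partial X_\Gamma,E)$ which is indexed by the cusps and permuted by $\rho$. Since $\rho$ reverses the orientation, Poincar\'e duality shows that its trace on $H^2_{Eis}$ is $\delta_{k,0}-c(\rho)$. If $\rho$ is an involution, duality also shows that its traces on $H^1_{cusp}$ and $H^2_{cusp}$ are opposite. Hence
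\begin{equation}\label{eq_lef}
2\tr(\rho\mid H^1_{cusp})=2\delta_{k,0}-c(\rho)-L(\rho,\Gamma,E)-\tr(\rho\mid H^1_{Eis}).
\end{equation}
So every such Lefschetz number now determines the trace on the cuspidal cohomology exactly.

\begin{remark}\label{rem_compare}
In \cite[\S4.1]{ST}, the exponentials on the diagonal of Ito's formula are taken to be $1$. They are values of a character that depends on $z-\bar z$, taken at the purely imaginary numbers $z=u\bar v-v\bar u$, and in general they are not $1$. Their normalized sum is $G_\OO(\sigma,N)$, which for odd $N$ equals $1$ rather than $N^2$.

Here is a numerical check of Corollary \ref{cor_trace}. Let $K=\Q(\sqrt{-7})$, $\fn=(\sqrt{-7})$ and $k=0$. The manifold is a link complement with $24$ cusps \cite{BGR}, so it has no cuspidal cohomology, and $c(\sigma)=24$, $c(\tau)=6$. The corollary gives the traces $-1+7=6$ for $\sigma$ and $1-1=0$ for $\tau$. By \eqref{eq_lef} the Lefschetz numbers are $-28$ and $-4$. These are the Euler characteristics of the modular curves $Y(7)$ and $Y_1(7)$, which are the images of the planes fixed by $\sigma$ and $\tau$.
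\end{remark}

%----------------------------------------------------------------

\section{Asymptotic lower bounds}\label{sec_bounds}

In this section all implied constants are absolute. Put $M=|D|\,\N\fn$, and let $M_p$ and $N_p$ be the $p$-parts of $M$ and $\N\fn$. Roughly speaking, we shall find $(k+1)M$ classical newforms, up to twist, whose base changes each contribute $\N\fn$ dimensions. To obtain an absolute constant, we must lose no more than a factor $1+O(p^{-2})$ at each prime.

\subsection{Base change}
Let $\pi$ be an irreducible representation of $\GL(\Q_p)$ that is tempered up to twist, and let $\pi_K$ be its base change to $\GL(K\otimes\Q_p)$. We write $b_p(\pi)$ for the dimension of the space of $\Gamma(\fn)$-fixed vectors in $\pi_K$.

For a smooth finite-dimensional representation $\lambda$ of $\SL(\Z_p)$, identified with its character, put
$$[\lambda,\pi]=\dim\mathrm{Hom}_{\SL(\Z_p)}(\lambda,\pi),\qquad \err(\lambda)=\max\big(\dim\lambda^T,\ \max_\gamma|\lambda(\gamma)|\big).$$
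Here $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $\gamma$ runs over the elements of order $3$, $4$ or $6$ in $\SL(\Z)$. We also allow $\lambda$ to be a combination of representations with nonnegative rational coefficients, and extend $[\lambda,\pi]$, $\dim\lambda^T$ and $\lambda(\gamma)$ linearly. Neither $b_p(\pi)$ nor $[\lambda,\pi]$ changes when $\pi$ is twisted.

Let $\mathcal A$ be the set of twist classes of automorphic representations generated by classical newforms of weight $k+2$, of any level and character. Let $\mathcal A'$ be the subset without complex multiplication.

\begin{lemma}\label{lem_global}
We have
\begin{equation}\label{eq_bc}
\dim H^1_{cusp}(\Gamma(\fn),E_{k,k})\ge\sum_{\pi\in\mathcal A'}\prod_pb_p(\pi_p).
\end{equation}
If $\lambda=\bigotimes\lambda_p$ with almost all $\lambda_p$ trivial, then
\begin{equation}\label{eq_count}
\sum_{\pi\in\mathcal A}\prod_p[\lambda_p,\pi_p]\ge\frac{k+1}{24}\big(\lambda(1)-|\lambda(-1)|\big)-2\prod_p\err(\lambda_p).
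\end{equation}
\end{lemma}

\begin{proof}
We use the following fact from \cite{LL,Ra}. Over a number field, the space of cusp forms on $\SL$ is the direct sum, over the twist classes of cuspidal representations $\Pi$ of $\GL$, of the spaces obtained by restricting the functions in $\Pi$. The restriction map is injective if $\Pi$ has no nontrivial self-twist.

For $\pi\in\mathcal A'$, the associated Galois representation is irreducible on every open subgroup \cite{Ri}. So the base change $\pi_K$ of \cite{La} is cuspidal and has no nontrivial self-twist. Suppose that $\pi_K\cong\pi'_K\otimes\eta$. Then $\eta/\eta^\sigma$ is a self-twist, so $\eta$ factors through the norm. By the description of the fibres of base change in \cite{La}, $\pi'$ is then a twist of $\pi$. Finally, the archimedean component of $\pi_K$ has nonzero first cohomology with coefficients in $E_{k,k}$ (see \cite{Ha87} or \cite[\S4]{FGT}). This proves \eqref{eq_bc}.

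For \eqref{eq_count} we may clear denominators and assume that $\lambda$ is a representation. Put $W=\lambda^\vee\otimes\mathrm{Sym}^k\C^2$. By the fact above and the Eichler--Shimura isomorphism, the left side is at least $\frac12\dim H^1_{cusp}(\SL(\Z),W)$. The group $\SL(\Z)$ is an amalgam $Z_4*_{Z_2}Z_6$ of cyclic groups, and $\dim H^1(\langle T\rangle,W)=\dim\lambda^T$. So the Mayer--Vietoris sequence gives
$$\dim H^1_{cusp}(\SL(\Z),W)\ge\dim W^{Z_2}-\dim W^{Z_4}-\dim W^{Z_6}-\dim\lambda^T.$$
Write the first three terms as averages of traces. The elements $\pm1$ contribute $\frac{k+1}{12}(\lambda(1)+(-1)^k\lambda(-1))$. The others have trace $0$ or $\pm1$ on $\mathrm{Sym}^k\C^2$, and contribute at most $\frac76\prod\err(\lambda_p)$ in absolute value. Since $\dim\lambda^T=\prod\dim\lambda_p^T$, the result follows.
\end{proof}

\subsection{Local computations}
The \emph{depth} of $\pi$ is the least $r\ge0$ such that its Langlands parameter is trivial on the ramification groups of upper index greater than $r$. The conductor exponent is at most $2r+2$, with equality for supercuspidal $\pi$. Base change to an extension with ramification index $e$ gives depth at most $er$. We use the theory of newvectors \cite{Ca} freely.

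Write matrices in $\SL(\Z_p)$ as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and let $\Gamma_0(p^n)$ and $\Gamma_1(p^n)$ be the usual subgroups of $\SL(\Z_p)$. For a character $\eta$ of $\Z_p^\times$ of conductor $p^n$, let $I(\eta)$ be induced from the character $\eta(d)$ of $\Gamma_0(p^n)$. In particular $I(1)$ is the trivial representation. For $n\ge1$ and $m\in\{n,n+1\}$, let $A_{n,m}$ be induced from the character $\xi=e(b/p^n)$ of
$$H=\{a\equiv d\equiv1\bmod p^n,\ \ c\equiv0\bmod p^m\}.$$
It has dimension $p^{n+m}(1-p^{-2})$.

\begin{lemma}\label{lem_local}
\begin{enumerate}
\item Let $\Pi$ be an infinite-dimensional irreducible representation of $\GL$ over a $p$-adic field with residue field of order $q$. Suppose that $\Pi$ has depth at most $i-1$. Then the vectors fixed by the $i$-th principal congruence subgroup form a space of dimension at least $q^i(1-q^{-1})$. For a principal series the dimension is $q^i(1+q^{-1})$.
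\item We have $[I(1),\pi]\le1$, and $\sum_\eta[I(\eta),\pi]\le2$ when $\eta$ runs over the characters of a given conductor. If $[I(\eta),\pi]\ne0$, then a twist of $\pi$ is a principal series whose two characters restrict to $1$ and $\eta$ on $\Z_p^\times$.
\item We have $[A_{n,m},\pi]\le1$ for odd $p$, and $[A_{n,m},\pi]\le4$ for $p=2$. If it is nonzero, then a twist of $\pi$ has depth at most $(n+m)/2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup is conjugate to the group of integral matrices with $a\equiv d\equiv1\bmod\fp^i$ and $c\equiv0\bmod\fp^{2i}$. If $\eta$ has conductor exponent at most $i$, then $\Pi\otimes\eta$ has conductor exponent at most $2i$, and its newvector is fixed by this group. The matrices $\diag(t,1)$, with $t$ a unit, act on these vectors of $\Pi$ through $q^i(1-q^{-1})$ distinct characters. For a principal series, the dimension is the number of points of the projective line modulo $\fp^i$.

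(2) Decompose the $\eta$-eigenspace of $\Gamma_0(p^n)$ under $\diag(\Z_p^\times,1)$. Suppose that the character $\nu$ occurs, and extend it to $\Q_p^\times$. Then $\pi\otimes\nu^{-1}$ has conductor dividing $p^n$, while its central character restricts to $\eta$, of conductor $p^n$. This forces $\pi\otimes\nu^{-1}$ to be a principal series of the stated form, and the vector to be its newvector. A given $\pi$ allows at most two pairs $(\nu,\eta)$, and at most one with $\eta=1$.

(3) Decompose the $\xi$-eigenspace of $H$ under $\diag(1+p^n\Z_p,1)$. If $\nu$ occurs, then $\nu^2$ is the restriction of the central character. This leaves one choice of $\nu$ for odd $p$, and at most four for $p=2$. In the Kirillov model for the character $e(b/p^n)$, the corresponding vectors are supported on $1+p^n\Z_p$ and are proportional to $\nu$ there. This gives the bounds.

After a twist we may take $\nu=1$. The vector is then fixed by a conjugate of the subgroup of $\GL(\Z_p)$ given by $a\equiv d\equiv1\bmod p^n$ and $c\equiv0\bmod p^{n+m}$. Decomposing under the diagonal units, we find a twist of $\pi$ with conductor dividing $p^{n+m}$ whose central character has conductor dividing $p^n$. If it is supercuspidal, this bounds its depth as required. If it is a principal series, both characters have conductor dividing $p^n$, since otherwise its conductor would be at least $p^{2n+2}$. A special representation has a twist of depth zero.
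\end{proof}

\begin{proposition}\label{prop_test}
For each prime $p\mid M$ there is a combination $\lambda_p$ with the following properties.
\begin{enumerate}
\item[(a)] For all $\pi$ we have $N_p[\lambda_p,\pi]\le b_p(\pi)$ and $[\lambda_p,\pi]\le2$.
\item[(b)] We have $\lambda_p(1)\gg M_p$, $\lambda_p(1)=M_p(1+O(p^{-2}))$ and $\err(\lambda_p)\ll M_p^{3/4}$.
\item[(c)] If $p\mid D$, and either $p$ is odd or $D\in\{-4,-8\}$, then $|\lambda_p(-1)|\le\lambda_p(1)/3$.
\item[(d)] If $[\lambda_p,\pi]\ne0$, then either the projective image of inertia under the parameter of $\pi$ has order at most $2$, or a twist of $\pi$ has depth $r$ with $p^{2r+2}\le M_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi_p$ be the character of $\Z_p^\times$ attached to $K\otimes\Q_p$.

\emph{Case 1: $p$ is odd and $N_p=1$.} Then $p\mid D$ and $M_p=p$. The two types of representation used in this case also occur in the level one count of \cite{FGT}. Let $\lambda'$ be the cuspidal representation of $\SL(\F_p)$ of dimension $p-1$ attached to the quadratic character of the nonsplit torus. It is a sum of two inequivalent irreducibles. Put
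$$\lambda_p=\tfrac12\big(I(\chi_p)+\lambda'\big).$$
The character table gives $\lambda_p(1)=p$, $\lambda_p(-1)=\pm1$ and $\err(\lambda_p)\le2$, which proves (b) and (c).

Suppose that $[\lambda',\pi]\ne0$, and twist so that the central character is trivial on $1+p\Z_p$. Then $\pi$ contains a cuspidal representation of $\GL(\F_p)$, so it is supercuspidal of depth zero and $[\lambda',\pi]=2$. Its parameter restricts on inertia to $\theta\oplus\theta^p$ with $\theta^{p-1}$ of order two. In this situation, and also in the disjoint situation $[I(\chi_p),\pi]\ne0$, inertia acts through two characters with ratio $\chi_p$. So $\pi_K$ is a twist of an unramified representation and $b_p(\pi)\ge1$. This proves (a) and (d).

\emph{Case 2: $p$ is odd and $N_p>1$.} Write $M_p=p^{n+m}$ with $n\ge1$ and $m\in\{n,n+1\}$. Put $r=(n+m)/2-1$ and $A=A_{n,m}$. If $\fp\mid p$ has ramification index $e$, then its exponent in $\fn$ is $er+1$. Let
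$$\varphi^\pm=\prod_{\fp\mid p}\big(1\pm\N\fp^{-1}\big).$$
Suppose that a twist of $\pi$ has depth at most $r$. By Lemma \ref{lem_local}(1) we then have $b_p(\pi)\ge N_p\varphi^-$, and $b_p(\pi)\ge N_p\varphi^+$ if $\pi_K$ is a principal series.

We construct $B$ with $B(1)=\frac12M_p(1+O(p^{-1}))$ and $[B,\pi]\le1$, such that $[B,\pi]\ne0$ implies that a twist of $\pi$ has depth at most $r$ and that $\pi_K$ is a principal series. If $m=n$, take $B=\frac12\sum I(\eta)$, summed over the $\eta$ of conductor $p^n$. It has these properties by Lemma \ref{lem_local}(2).

If $m=n+1$, then $p$ is ramified in $K$. The formula $\xi_t=e(b/p^n+tc/p^{n+1})$ defines distinct extensions of $\xi$ to $\Gamma_1(p^n)$, for $t\in\F_p$. Let $B=\sum\Ind\xi_t$, summed over the $(p-1)/2$ values $t\ne0$ with $K\otimes\Q_p\cong\Q_p(\sqrt{tp})$. It has the required dimension and is a subrepresentation of $A$. Suppose that $\pi$ contains $\xi_t$, and twist so that its central character is trivial on $1+p\Z_p$. Then $\pi$ contains the character
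$$1+X\longmapsto e(\tr\alpha X),\qquad \alpha=\begin{pmatrix}0&tp^{-n-1}\\p^{-n}&0\end{pmatrix},\quad X\in p^{n-1}\begin{pmatrix}p\Z_p&\Z_p\\p\Z_p&p\Z_p\end{pmatrix}.$$
This is a ramified simple stratum. For odd $p$, a representation containing it is supercuspidal, and its parameter is induced from $\Q_p(\alpha)$ \cite[\S\S14, 19, 20, 34]{BH}. Since $\Q_p(\alpha)\cong K\otimes\Q_p$, the base change $\pi_K$ is a principal series.

Now put
$$\lambda_p=\varphi^-A+(\varphi^+-\varphi^-)B.$$
Properties (a) and (d) follow from the above and Lemma \ref{lem_local}(3). We have $\lambda_p(1)\ge\varphi^-A(1)\gg M_p$, and
$$\lambda_p(1)/M_p=\tfrac12(\varphi^++\varphi^-)+O(p^{-2})=1+O(p^{-2}).$$
The dimensions of the $T$-invariants in $A$ and $B$ are at most the number of $T$-orbits on $\SL(\Z_p)/\Gamma_1(p^m)$, which is $O(mp^m)$. Moreover $A$ and $2B$ are induced from representations of $\Gamma_0(p^n)$ of dimension at most $p^m$, and an element of $\SL(\Z)$ of order $3$, $4$ or $6$ fixes at most two points of $\mathbb P^1(\Z/p^n)$. As $p^m\le M_p^{2/3}$, we get $\err(\lambda_p)\ll mp^m\ll M_p^{3/4}$. This proves (b).

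For (c), note that $A(-1)=0$. Also $B(-1)=0$ unless $n=m=1$, in which case $B(-1)=-(p+1)/2$. So for $p\mid D$ we have $|\lambda_p(-1)|\le1+p^{-1}\le4/3$, whereas $\lambda_p(1)\ge(1-p^{-1})(p^2-1)\ge16/3$.

\emph{Case 3: $p=2$.} Here we can afford to lose a bounded factor. Let $n$ be the largest integer with $2^n\mid\fn$, so that $4^n\le M_2\le16\cdot4^n$. If $n\ge2$, put $\lambda_2=\frac1{16}A_{n,n}$. Then $\lambda_2(-1)=0$, and Lemma \ref{lem_local} gives $b_2(\pi)\ge N_2/4$ whenever $[\lambda_2,\pi]\ne0$. The remaining assertions follow as in Case 2. If $n\le1$, put
$$\lambda_2=\frac1{2N_2}\Big(I(1)+\frac{I(\chi_2)}{\dim I(\chi_2)}\Big).$$
Then (a) and (d) follow from Lemma \ref{lem_local}(2) as in Case 1, and (b) holds because $M_2$ is bounded. For $D\in\{-4,-8\}$ we have $\chi_2(-1)=-1$, so $\lambda_2(-1)=0$.
\end{proof}

\subsection{The uniform bound}
For $p\nmid M$ let $\lambda_p$ be trivial. Then (a) holds at every prime, by Lemma \ref{lem_local}(2). Put $\lambda=\bigotimes\lambda_p$. It remains to discard the forms with complex multiplication.

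\begin{lemma}\label{lem_cm}
We have $\displaystyle\sum_{\pi\in\mathcal A\setminus\mathcal A'}\prod_p[\lambda_p,\pi_p]\ll M^{3/4}$.
\end{lemma}

\begin{proof}
Let $\pi$ give a nonzero term. It is induced from a Hecke character $\theta$ of an imaginary quadratic field $F$, of discriminant $D_F$ say. Let $\vartheta$ be the quotient of $\theta$ by its Galois conjugate. Then $\vartheta$ is trivial on the ideles of $\Q$, and $(F,\vartheta)$ determines the twist class of $\pi$. The weight $k$ determines the infinity type of $\vartheta$ up to inversion.

The adjoint of the parameter of $\pi$ is the sum of $\Ind\vartheta$ and the quadratic character of $F$. Hence $F$ and $\vartheta$ are unramified away from $M$. If $M$ has $\omega$ prime factors, there are $O(2^\omega)$ possible fields, and they satisfy $|D_F|\le8M$.

Let $p\mid M$, and let $d_p$ be the $p$-part of $|D_F|$. We claim that there are $O((M_p/d_p)^{1/2})$ possibilities for the restriction of $\vartheta$ to $(\OO_F\otimes\Z_p)^\times/\Z_p^\times$. In the first alternative of (d), this restriction has order at most two, which leaves $O(1)$ choices, and $d_p\ll M_p$. In the second, $\vartheta$ is trivial on the unit groups of index greater than $er$, where $e$ is the ramification index of $p$ in $F$. This leaves at most $2p^{r+1}$ choices if $e=1$, and at most $p^{r+1/2}$ if $e=2$. The claim follows.

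Once its infinity type and its restriction to the units are fixed, there are at most $h(F)\ll|D_F|^{1/2}\log|D_F|$ choices for $\vartheta$. Each term of the sum is at most $2^\omega$ by (a). So the sum is $O(C^\omega M^{1/2}\log M)$ with $C$ absolute, and this is $O(M^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
Since $\sum p^{-2}$ converges, property (b) gives $\lambda(1)\gg M$. It also gives $\prod_p\err(\lambda_p)\ll M^{4/5}$. Property (c) applies to at least one prime, so $|\lambda(-1)|\le\lambda(1)/3$. By Lemma \ref{lem_global}, property (a) and Lemma \ref{lem_cm},
$$\dim H^1_{cusp}(\Gamma(\fn),E_{k,k})\ \ge\ \N\fn\sum_{\pi\in\mathcal A'}\prod_p[\lambda_p,\pi_p]\ \ge\ \N\fn\,\big(c_1(k+1)M-c_2M^{4/5}\big)$$
with absolute constants $c_1,c_2>0$. The right side is at least $\frac12c_1(k+1)|D|(\N\fn)^2$ as soon as $(k+1)M^{1/5}\ge2c_2/c_1$. Only finitely many triples $(K,\fn,k)$ fail this condition.
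\end{proof}

\end{document}
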